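\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Kb}{\overline K}
\newcommand{\Fb}{\overline F}
\newcommand{\Xb}{\overline X}
\newcommand{\Ab}{\overline A}
\newcommand{\Sbar}{\overline S}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
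\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lra}{\longrightarrow}

\title[MacLane-Vaqui\'e chains on a curve]{MacLane-Vaqui\'e chains of valuations on an affine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any valued field $(K,v)$, each extension of $v$ to $K[x]$ is described by an essentially unique MacLane-Vaqui\'e chain. We extend this theorem from the affine line to all regular affine curves. For a curve of genus $g$ with a rational point at infinity, the chains start on a finite graph with at most $g$ additional branches, and they reach every valuation outside this set. In particular, at most $g$ valuation-algebraic valuations fail to be limits of such chains. This bound is attained for every $g$. Over a tame field there are no exceptions.
\end{abstract}

\maketitle

\section*{Introduction}
Fix a field $K$ with a non-trivial valuation $v$. The extensions of $v$ to $K[x]$ were described by MacLane when $v$ is discrete of rank one \cite{ML}, and by Vaqui\'e in general \cite{Vaq}. In the form proved by Nart \cite[Thm.~4.3]{MLV}, each extension $\nu$ arises from an essentially unique chain of ordinary and limit augmentations
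\begin{equation}\label{chain}
\mu_0\ \stackrel{\phi_1,\ga_1}\lra\ \mu_1\ \stackrel{\phi_2,\ga_2}\lra\ \cdots\ \stackrel{\phi_n,\ga_n}\lra\ \mu_n\ \lra\ \cdots
\end{equation}
in exactly one of three ways:\medskip

(a) as the last node of a finite chain;

(b) as the stable limit of a continuous family which follows a finite chain;

(c) as the stable limit of an infinite chain.\medskip

Later work has related these chains to valuative trees \cite{VT}, henselization \cite{NN} and ultrametric balls \cite{NNP}, always on the affine line. Similar descriptions are known for regular local rings of dimension two \cite{Spi,FJ}. On a curve of higher genus, stable reduction provides a finite graph of valuations, the \emph{skeleton}, whose complement becomes a union of discs over the algebraic closure \cite{Tem,HT}. Over $K$ itself one only has twisted forms of discs. Tame forms are trivial \cite{Duc,DL}, but wild forms need not be (see \cite{Sch} for closed discs).

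Here we extend Nart's theorem to the coordinate ring $A$ of any regular affine curve over $K$. No hypothesis is made on $(K,v)$, and the chains are defined over $K$. Let $g$ be the genus, and $d$ the greatest common divisor of the degrees of the points at infinity. The main results, Theorems \ref{main} and \ref{sharp}, are as follows.\medskip

(1) After adding at most $g+d-1$ branches to the skeleton, every remaining valuation on $A$ falls in one of the cases (a), (b), (c), with a chain that starts on the enlarged skeleton.\smallskip

(2) Call a valuation \emph{exceptional} if it is valuation-algebraic or has non-trivial support, and it is reached by no chain. Then
$$\sum_{\nu\text{ exceptional}}e(\nu/v)\,f(\nu/v)\ \le\ g+d-1.$$

(3) If the henselization of $K$ is tame, no branches are needed.\smallskip

(4) For every $g\ge1$ there is a smooth curve with $d=1$ and exactly $g$ exceptional valuations.\medskip

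Thus the statement without exceptions is false in every positive genus, and for $d=1$ the bounds in (1) and (2) are optimal. We do not know whether they are optimal for $d>1$.

In sections \ref{secKey}--\ref{secMLV} we prove the theorem of MacLane-Vaqui\'e for a class of rings that we call \emph{Euclidean discs}. Nart's theorem is the case of $K[x]$. The pattern of proof comes from \cite{ML,Vaq,MLV}, but expansions are no longer unique, and elements of bounded degree no longer form a group. In sections \ref{secDiscs} and \ref{secMain} we use the Riemann-Roch theorem to bound the number of disjoint discs on a curve which are not Euclidean. This is in the spirit of the genus inequalities for residue curves \cite{GMP}. Section \ref{secEx} contains the examples.

\section{Key elements of Euclidean discs}\label{secKey}

\subsection{Graded algebras}
Valuations on a domain $B$ take values in $\La\infty=\La\cup\{\infty\}$, where $\La$ is a divisible ordered group which we enlarge when needed. They may have non-trivial support. Let $\cG_\mu$ be the graded algebra of $\mu$, and $\ini_\mu f$ the initial term of $f\in B$. A \emph{graded field} is a graded ring whose non-zero homogeneous elements are units.

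We write $\mu\le\nu$ if $\mu(f)\le\nu(f)$ for all $f$. There is then a homomorphism $\cG_\mu\to\cG_\nu$, sending $\ini_\mu f$ to $\ini_\nu f$ if $\mu(f)=\nu(f)$, and to zero otherwise. Units are sent to units, so
\begin{equation}\label{unitstable}
\mu\le\nu,\quad \ini_\mu f\text{ a unit}\quad\Longrightarrow\quad\mu(f)=\nu(f).
\end{equation}

\subsection{Euclidean discs}

\begin{definition}\label{defED}
A \emph{Euclidean disc} is a triple $(B,\om,\deg)$, where $B$ is a domain which is not a field, $\om$ is a valuation on $B$ with trivial support, and $\deg\colon B\setminus\{0\}\to\Z_{\ge0}$ satisfies:
\begin{enumerate}
\item[(D1)] The map $\om^+(f)=(\om(f),\deg f)$ is a valuation with values in $\La\times\Z$, ordered lexicographically.
\item[(D2)] For all $f,\phi\in B$ with $\phi\ne0$ there are $q,a\in B$ with $f=q\phi+a$ and $\deg a<\deg\phi$. Here $\deg0=-\infty$.
\end{enumerate}
We call $\om$ the \emph{boundary}. A valuation $\nu$ on $B$ \emph{lies in the disc} if $\nu\ge\om$, and $\nu(f)>\om(f)$ whenever $\deg f>0$.
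\end{definition}

The ring $B$ is a principal ideal domain, and its units are the elements of degree zero.\medskip

\noindent{\bf Example.} Take $B=K[x]$ with the usual degree, and $\om(f)=(-\deg f,v(c))$, where $c$ is the leading coefficient of $f$. Identify a valuation $\nu$ with $(0,\nu)$, valued in the lexicographic product $\Q\times\La$. Then all extensions of $v$ to $K[x]$ lie in this disc.\medskip

We fix a Euclidean disc until the end of section \ref{secMLV}. If $\deg\phi>0$, a \emph{$\phi$-expansion} of $f$ is a finite sum $f=\sum_{s\ge0}a_s\phi^s$ with $\deg a_s<\deg\phi$ for all $s$.

\begin{lemma}\label{division}
If $f=q\phi+a$ and $\deg a<\deg\phi\le\deg f$, then $\om^+(f)=\om^+(q\phi)<\om^+(a)$. If $\deg\phi>0$, every element of $B$ has a $\phi$-expansion.
\end{lemma}

\begin{proof}
Clearly $q\ne0$. The values $\om^+(q\phi)$ and $\om^+(a)$ differ, because the degrees differ. So $\om^+(f)$ is the smaller one, and it is not $\om^+(a)$. Hence $\deg q=\deg f-\deg\phi$, and expansions exist by induction on $\deg f$.
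\end{proof}

\subsection{Key elements}

\begin{definition}
Let $\mu$ be a valuation on $B$ with trivial support. An element $\phi$ of positive degree is a \emph{key element} for $\mu$ if
\begin{equation}\label{key}
\mu(ab+q\phi)\le\mu(ab)
\end{equation}
for all $a,b,q\in B$ with $\deg a,\deg b<\deg\phi$.
\end{definition}

Inequality (\ref{key}) is equivalent to $\mu(ab+q\phi)=\min\{\mu(ab),\mu(q\phi)\}$. It says that $\ini_\mu\phi$ generates a prime ideal which contains no initial term of a non-zero element of smaller degree. In $K[x]$, the monic key elements are the usual key polynomials.

\section{Augmentations}\label{secAug}

\subsection{Ordinary augmentations}

\begin{proposition}\label{aug}
Let $\phi$ be a key element for $\mu$, and let $\mu(\phi)<\ga\in\La\infty$. For a $\phi$-expansion $f=\sum a_s\phi^s$, put
$$\mu'(f)=\min\{\mu(a_s)+s\ga\mid s\ge0\}.$$
\begin{enumerate}
\item This value is independent of the expansion, and $\mu'=[\mu;\phi,\ga]$ is a valuation with $\mu<\mu'$. Its support is trivial if $\ga<\infty$, and is $\phi B$ otherwise.
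\item The image $\cG^0$ of $\cG_\mu\to\cG_{\mu'}$ is a graded field. Its homogeneous elements are the $\ini_{\mu'}a$ with $\deg a<\deg\phi$.
\item If $\ga<\infty$, then $\cG_{\mu'}=\cG^0[\ini_{\mu'}\phi]$ is a polynomial ring over $\cG^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{presentation} of $f$ is any finite sequence $h=(h_s)$ in $B$ with $f=\sum h_s\phi^s$. Its weight is $w(h)=\min\{\mu(h_s)+s\ga\}$. Let $(a_s)$ be a $\phi$-expansion of $f$. Comparing the two sums modulo successive powers of $\phi$, we find $q_s\in B$ with
$$q_{-1}=0,\qquad h_s+q_{s-1}=a_s+q_s\phi.$$
By (\ref{key}) with $b=1$, both $\mu(a_s)$ and $\mu(q_s\phi)$ are at least $\mu(h_s+q_{s-1})$.

Suppose $\ga<\infty$ and $h\ne0$. Induction on $s$ gives
\begin{equation}\label{carry}
\mu(a_s)+s\ga\ge w(h),\qquad \mu(q_s)+(s+1)\ga>w(h).
\end{equation}
Thus every expansion has the largest weight among all presentations. It follows that $\mu'$ is well defined, that $\mu'\ge\mu$, and that
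$$\mu'(f+f')\ge\min\{\mu'(f),\mu'(f')\},\qquad \mu'(ff')\ge\mu'(f)+\mu'(f').$$

Let $(b_s)$, $(c_s)$ be expansions of non-zero $f$, $f'$. Let $i$, $j$ be the least indices at which their weights are attained, and put $k=i+j$. Apply the above to the product presentation $h$ of $ff'$. By (\ref{carry}) and the choice of $i$ and $j$,
$$a_k+q_k\phi=h_k+q_{k-1}=b_ic_j+z,\qquad \mu(z)>\mu(b_ic_j).$$
Now (\ref{key}) gives $\mu(a_k)\le\mu(b_ic_j)$, so that $\mu'(ff')\le\mu'(f)+\mu'(f')$.

If $\ga=\infty$, only the index $s=0$ matters. The inequality $\mu(a_0)\ge\mu(h_0)$ replaces (\ref{carry}), and multiplicativity follows from (\ref{key}) applied to $a_0=b_0c_0-q_0\phi$. In both cases $\mu'(\phi)=\ga$, and the support is as stated. This proves (1).

If $0\ne f=q\phi+a$ with $\deg a<\deg\phi$, then $\mu'(q\phi)>\mu(f)$ and $\mu'(a)=\mu(a)\ge\mu(f)$. So the image of $\ini_\mu f$ is zero or $\ini_{\mu'}a$.

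By (\ref{key}) with $q=-1$, the element $\phi$ is irreducible. Hence, if $a\ne0$, we can solve $ab+q'\phi=1$ with $\deg b<\deg\phi$. Then $\mu(q'\phi)\ge0$ by (\ref{key}), so $\mu'(q'\phi)>0$ and $\ini_{\mu'}(ab)=1$. This proves (2). Item (3) follows from (2) and the formula for $\mu'$.
\end{proof}

For $\mu<\nu$, let $\Phi_{\mu,\nu}$ be the set of elements $\phi$ of minimal degree with $\mu(\phi)<\nu(\phi)$. This degree is positive by (\ref{unitstable}).

\begin{proposition}\label{gap}
Let $\mu<\nu$. Then $\mu$ has trivial support, every $\phi\in\Phi_{\mu,\nu}$ is a key element for $\mu$, and $[\mu;\phi,\nu(\phi)]\le\nu$. Moreover, if $\mu(f)=\nu(f)$, then $\eta(f)=\nu(f)$ for all valuations $\eta\ge\nu$.
\end{proposition}

\begin{proof}
A non-trivial support of $\mu$ would be a maximal ideal. Then (\ref{unitstable}) would give $\mu=\nu$.

Suppose that (\ref{key}) fails for some $a,b,q$. Then $\mu(q\phi)=\mu(ab)$, and
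$$\nu(ab)\ge\min\{\nu(ab+q\phi),\nu(q\phi)\}>\mu(ab).$$
This is impossible, since $\mu$ and $\nu$ agree on $a$ and $b$. So $\phi$ is a key element. Evaluating on $\phi$-expansions shows that $\rho=[\mu;\phi,\nu(\phi)]\le\nu$.

If $f\ne0$ and $\mu(f)=\nu(f)$, then $\ini_\rho f$ is the image of $\ini_\mu f$. It is a unit by Proposition \ref{aug}, and (\ref{unitstable}) applies.
\end{proof}

Let $m_0$ be the least positive degree in $B$. By (D1), every $\phi_0$ of degree $m_0$ is a key element for $\om$. The valuations $[\om;\phi_0,\ga_0]$ are said to have \emph{depth zero}. They lie in the disc: if $f=q\phi_0+a$ has positive degree and $\deg a<m_0$, then Lemma \ref{division} gives $\om(f)=\om(q\phi_0)<\om(a)$.

\subsection{Limit augmentations}
A \emph{continuous family} of augmentations of $\mu$, of degree $m$, is a non-empty totally ordered set $\cA$, without a largest element, of ordinary augmentations of $\mu$ by key elements of degree $m$.

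An element $f$ is \emph{stable} if $\rho(f)$ takes a constant value $\rho_\cA(f)$ for all large $\rho\in\cA$. Otherwise, $\rho(f)$ is strictly increasing in $\rho$, by Proposition \ref{gap}. If all elements are stable, the valuation $\rho_\cA$ is the \emph{stable limit} of $\cA$. If not, a \emph{limit key element} is an unstable element of minimal degree.

As in \cite{VT}, we reduce limit augmentations to ordinary ones by enlarging the value group.

\begin{proposition}\label{limaug}
Let $\phi$ be a limit key element for $\cA$, and let $\ga>\rho(\phi)$ for all $\rho\in\cA$. The formula $\mu'(f)=\min\{\rho_\cA(a_s)+s\ga\}$ on $\phi$-expansions defines a valuation $\mu'=[\cA;\phi,\ga]$, larger than all $\rho\in\cA$. The $\ini_{\mu'}a$ with $\deg a<\deg\phi$ are the homogeneous elements of a graded field $\cG^0$, and Proposition \ref{aug}\,(3) holds.
\end{proposition}

\begin{proof}
Choose an ultrafilter on $\cA$ containing all final segments. Let $\hat\rho(f)$ be the class of $(\rho(f))_{\rho\in\cA}$ in the ultrapower of $\La$. This is a valuation with trivial support, larger than all $\rho\in\cA$, and it equals $\rho_\cA$ on stable elements.

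Take $a,b$ of degree less than $\deg\phi$. Sufficiently large $\rho<\rho'$ in $\cA$ agree on $a$ and $b$, and differ on $\phi$. The computation in the proof of Proposition \ref{gap} gives (\ref{key}) for $\rho$, hence for $\hat\rho$. So $\phi$ is a key element for $\hat\rho$, and $\mu'=[\hat\rho;\phi,\ga]$. Now apply Proposition \ref{aug}.
\end{proof}

\section{MacLane-Vaqui\'e chains in a Euclidean disc}\label{secMLV}

\subsection{Definition of the chains}

\begin{definition}
A finite or infinite sequence {\rm(\ref{chain})} is a \emph{MacLane-Vaqui\'e (MLV) chain} if $\mu_0=[\om;\phi_0,\ga_0]$ has depth zero, the degrees $m_n=\deg\phi_n$ increase strictly, and each step is of one of two types:
\begin{itemize}
\item ordinary: $\mu_{n+1}=[\mu_n;\phi_{n+1},\ga_{n+1}]$;
\item limit: $\mu_{n+1}=[\cA;\phi_{n+1},\ga_{n+1}]$ for a continuous family $\cA$ of augmentations of $\mu_n$ of degree $m_n$, and $\mu_{n+1}(\phi_n)=\ga_n$.
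\end{itemize}
\end{definition}

All nodes lie in the disc. If $\deg f<m_n$, the value of $f$ is constant from $\mu_n$ on, by (\ref{unitstable}). So every infinite MLV chain has a stable limit.

\subsection{Truncations}
Fix a valuation $\nu$ lying in the disc. We use truncations, as in the theory of abstract key polynomials \cite{DMS,NS}. An element $\phi$ of positive degree is \emph{admissible} if
$$\nu_\phi\Bigl(\sum a_s\phi^s\Bigr)=\min\{\nu(a_s\phi^s)\}$$
is independent of the $\phi$-expansion and defines a valuation. Then $\nu_\phi$ is the smallest valuation which agrees with $\nu$ on $\phi$ and on all elements of smaller degree. For $f\ne0$, put $\varepsilon(f)=\nu(f)-\om(f)$.

\begin{lemma}\label{compare}
Let $\phi$ be admissible and $\deg\psi=\deg\phi$. Then $\nu_\phi(\psi)<\nu(\psi)$ if and only if $\varepsilon(\phi)<\varepsilon(\psi)$. In this case $\psi$ is admissible, and $\nu_\psi=[\nu_\phi;\psi,\nu(\psi)]$.
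\end{lemma}

\begin{proof}
By Lemma \ref{division}, $\psi=u\phi+a$, where $u$ is a unit, $\deg a<\deg\phi$ and $\om(\psi)=\om(u\phi)$. Thus
$$\nu_\phi(\psi)=\min\{\nu(u\phi),\nu(a)\}=\min\{\nu(u\phi),\nu(\psi)\}.$$
Since $\nu(u)=\om(u)$, the equivalence follows. If both conditions hold, then $\psi\in\Phi_{\nu_\phi,\nu}$, and Proposition \ref{gap} applies.
\end{proof}

Let $\cC_m$ be the set of all $\nu_\phi$ with $\phi$ admissible of degree $m$. It is totally ordered. Indeed, if $\varepsilon(\psi)\le\varepsilon(\phi)$, then $\nu_\phi(\psi)=\nu(\psi)$, so $\nu_\psi\le\nu_\phi$.

Suppose $\cC_m\ne\emptyset$. Call $f$ \emph{$m$-exact} if $\rho(f)=\nu(f)$ for some $\rho\in\cC_m$. Let $m^+$ be the least degree of an element which is not $m$-exact, or $\infty$ if there is none. Lemma \ref{compare} shows that $m^+>m$.

\subsection{Existence and unicity}

\begin{theorem}\label{abstract}
A valuation $\nu$ lying in a Euclidean disc falls in exactly one of the following cases.
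\begin{enumerate}
\item[(a)] It is the last node $\mu_r$ of a finite MLV chain.
\item[(b)] It is the stable limit of a continuous family, of degree $m_r$, of augmentations of the last node $\mu_r$ of a finite MLV chain, and $\nu(\phi_r)=\ga_r$.
\item[(c)] It is the stable limit of an infinite MLV chain.
\end{enumerate}
The length of the chain, the degrees $m_n$ and the types of the steps depend only on $\nu$ and the disc. So does every node which is not followed by a continuous family. The continuous families are unique up to mutual cofinality.
\end{theorem}

\begin{proof}
\emph{Existence.} We construct $\mu_n\in\cC_{m_n}$, with $m_{n+1}=m_n^+$, in such a way that $\mu_n=\max\cC_{m_n}$ whenever this maximum exists. All elements of degree $m_0$ belong to $\Phi_{\om,\nu}$. So $\cC_{m_0}$ is a non-empty set of depth zero valuations, and we can choose $\mu_0$.

Suppose $\mu_n$ is constructed, and write $m=m_n$. If $\cC_m$ has no maximum, then $\cA=\{\rho\in\cC_m\mid\rho>\mu_n\}$ is a continuous family of augmentations of $\mu_n$, by Lemma \ref{compare}. Its stable elements are the $m$-exact ones, by Proposition \ref{gap}.

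If $m^+=\infty$, then $\nu=\mu_n$ or $\nu=\rho_\cA$, according to whether $\cC_m$ has a maximum or not. These are cases (a) and (b).

If $m^+<\infty$, let $\phi$ be any element of degree $m^+$ which is not $m$-exact. By Propositions \ref{gap} and \ref{limaug}, it is admissible, and
$$\nu_\phi=[\mu_n;\phi,\nu(\phi)]\qquad\text{or}\qquad\nu_\phi=[\cA;\phi,\nu(\phi)],$$
respectively. If $\nu_\psi\in\cC_{m^+}$ is larger than $\nu_\phi$, then $\rho(\psi)\le\nu_\phi(\psi)<\nu(\psi)$ for all $\rho\in\cC_m$. So $\psi$ is an equally valid choice of $\phi$. Hence we can take $\mu_{n+1}=\nu_\phi$ to be the maximum of $\cC_{m^+}$ if there is one. The conditions on the value of $\phi_n$ hold because $\mu_n(\phi_n)=\nu(\phi_n)$.

If the process never stops, we are in case (c), since $\mu_n$ and $\nu$ agree in degrees less than $m_n$.\smallskip

\emph{Unicity.} Take any chain leading to $\nu$ as in (a), (b) or (c). By (\ref{unitstable}), $\mu_n$ and $\nu$ agree in degrees less than $m_n$. They also agree on $\phi_n$. For the last node this is part of (a) or (b). For the other nodes it follows from $\mu_n(\phi_n)=\mu_{n+1}(\phi_n)$ and Proposition \ref{gap}. Thus $\mu_n=\nu_{\phi_n}\in\cC_m$, where $m=m_n$.

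If $\mu_n=\nu$, then $\mu_n=\max\cC_m$ and $m^+=\infty$.

If an ordinary step follows $\mu_n$, then $\mu_n$ and $\nu$ agree in degrees less than $m_{n+1}$, by Proposition \ref{gap}, and they differ on $\phi_{n+1}$. So $\mu_n=\max\cC_m$ and $m^+=m_{n+1}$.

Suppose that a continuous family $\cA$ follows $\mu_n$. Every $\psi$ of degree $m$ is stable, with stable value $\nu(\psi)$. So each $\nu_\psi\in\cC_m$ is bounded above by a member of $\cA$. Conversely, if $\rho=[\mu_n;\chi,\beta]\in\cA$, then $\chi$ is admissible by Lemma \ref{compare}, and $\rho\le\nu_\chi$. Hence $\cA$ and $\cC_m$ are mutually cofinal. In particular, $\cC_m$ has no maximum, and $m^+$ is the least degree of an unstable element.

In all cases, what follows $\mu_n$ is determined by $\cC_m$ and $m^+$, which depend only on $\nu$ and $m$. Induction on $n$ ends the proof.
\end{proof}

For the disc $K[x]$ of section \ref{secKey}, this is the main theorem of \cite{MLV} together with its unicity statement.

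\section{Discs on a curve}\label{secDiscs}
Extend $v$ to an algebraic closure $\Kb$, with valuation ring $(\Ob,\m)$ and value group $\Gamma_\Q$. Let $K^h\subset\Kb$ be the henselization, and $G=\Aut(\Kb/K^h)$.

Let $X$ be a regular projective curve over $K$, with $H^0(X,\cO_X)=K$, function field $F$ and genus $g=\dim H^1(X,\cO_X)$. Fix a finite non-empty set $S$ of closed points, and put
$$A=\cO_X(X\setminus S),\qquad d=\gcd\{\deg P\mid P\in S\}.$$
Let $\Xb$ be the smooth projective curve over $\Kb$ whose function field is the compositum $\Fb=F\Kb$. Let $\Sbar$ be the preimage of $S$, and $\Ab$ the coordinate ring of $\Xb\setminus\Sbar$. We identify $\Aut(\Fb/F)$ with $\Aut(\Kb/K)$.

From now on, all valuations extend $v$. The extensions to $\Ab$ of a valuation on $A$ form one $G$-orbit. We identify a point $P\in\Xb\setminus\Sbar$ with the valuation $f\mapsto v(f(P))$. A valuation is a \emph{leaf} if its value group is torsion over $v(K^*)$ and its residue field is algebraic over that of $v$. Thus a leaf has non-trivial support or is valuation-algebraic.

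For $c\in\Kb$ and $\ga\in\La\infty$, let $w_{c,\ga}$ be the valuation $\sum a_s(T-c)^s\mapsto\min\{v(a_s)+s\ga\}$ on $\Kb[T]$. A valuation $\eta$ on $\Kb[T]$ has this form if the set $\{\eta(T-c)\mid c\in\Kb\}$ has a maximum. Otherwise it is an immediate extension of $v$.

\subsection{Geometric discs}
A \emph{geometric disc} is the local ring $R\subset\Fb$ of a smooth $\Ob$-scheme with function field $\Fb$, at a closed point of the special fibre, such that $\Ab\subset\Kb R$. A valuation on $\Ab$ \emph{lies in $R$} if it is defined on $R$, non-negative there, and positive on the maximal ideal $\m_R$. A \emph{coordinate} is a lift $T\in R$ of a uniformizer of $R/\m R$. The ring $R$ is local-\'etale over $\Ob[T]_{(\m,T)}$, with the same residue field. The next lemma is a standard form of Weierstrass theory.

\begin{lemma}\label{weier}
Each non-zero $f\in\Kb R$ can be written as $cf_1$, with $c\in\Kb$ and $f_1\in R\setminus\m R$. Put $\om(f)=v(c)$, and let $\deg f$ be the order of $f_1$ in $R/\m R$.
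\begin{enumerate}
\item $(\Kb R,\om,\deg)$ is a Euclidean disc, containing all valuations that lie in $R$.
\item $\Kb R$ is the ring of functions without poles at the points lying in $R$, and $\deg f$ is the number of zeros of $f$ at these points, with multiplicities.
\item Restriction to $\Kb[T]$ is a bijection from the valuations lying in $R$ onto the valuations $\eta$ on $\Kb[T]$ with $\eta(T)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f_1\in R\setminus\m R$, the ring $R/f_1R$ is flat and quasi-finite over the henselian ring $\Ob$. So it is finite and free, of rank the order of $f_1$ in $R/\m R$. By flatness, $f_1$ is not a zero divisor modulo any $c\in\Ob$.

The localization $R_{\m R}$ is local-\'etale over the valuation ring of $w_{0,0}$. So it is the ring of a valuation $\om$ with value group $\Gamma_\Q$. If $f\in R$ and $\om(f)=v(c)$, the previous paragraph shows that $f\in cR$. This gives the factorization and (D1).

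For (D2) we may assume $f\in R$, $\phi\in R\setminus\m R$ and $\phi\nmid f$. Since $R/\phi R$ is free, $f\equiv ca\pmod\phi$ with $c\in\Ob$ and $a\in R\setminus(\m R+\phi R)$. Then $\deg(ca)<\deg\phi$. The rest of (1) is clear.

The ring $\Kb R$ is a localization of the ring of an open subset of $\Xb$, and its quotient by $f$ has dimension $\deg f$. Evaluation at any of its maximal ideals maps $R$ onto a finite $\Ob$-subalgebra of $\Kb$, that is, onto $\Ob$. This proves (2). Item (3) is the universal property of henselization, since $R$ and $\Ob[T]_{(\m,T)}$ have the same henselization.
\end{proof}

Put $B_R=F\cap\Kb R$. This ring contains $A$, and $(B_R,\om,\deg)$ satisfies (D1). We say that $R$ is \emph{Euclidean over $K$} if it also satisfies (D2). This triple depends only on the $G$-orbit of $R$.

For a point $P$ in $R$ and $\delta=v(b)\ge0$ in $\Gamma_\Q$, let $D(P,\delta)$ be the localization of $R[T']$ at $(\m_R,T')$, where $T'=(T-T(P))/b$. It is a geometric disc, the \emph{subdisc} of radius $\delta$. Its valuations are the $\eta$ in $R$ with $\eta(T-T(P))>\delta$, and its boundary restricts to $w_{T(P),\delta}$. By Lemma \ref{weier}, a change of coordinate multiplies $T-T(P)$ by a unit of $R$. So subdiscs and their radii do not depend on $T$. Neither does the \emph{radius} $\ga$ of a valuation which restricts to $w_{c,\ga}$.

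\subsection{The skeleton}
We use the stable reduction theorem: a smooth connected projective curve over $\Kb$, with at least three marked points, has a unique stable marked model over $\Ob$. See \cite{DM,Knu}, and \cite[\S1]{Tem} for general base rings. The following consequence is well known; compare \cite{HT}.

\begin{proposition}\label{skeleton}
There is a $G$-stable set of pairwise disjoint geometric discs, called \emph{basic}, with the following property. The valuations on $\Ab$ lying in no basic disc form a set $\overline\Sigma$ which consists of finitely many vertices and finitely many segments, parameterized by intervals of $\La$. This set contains the boundaries of the basic discs, and it contains no leaves.
\end{proposition}

\begin{proof}
Choose a finite $G$-stable set $S'\supset\Sbar$ of at least three points, and let $\cX$ be the stable model of $(\Xb,S')$. Each valuation on $\Ab$ has a center $p$ on the special fibre. The generic point of a component is the center of a single valuation, which is residually transcendental. These are the vertices. If $p$ is a smooth closed point to which no point of $\Sbar$ specializes, we declare $\cO_{\cX,p}$ to be basic. Its boundary is a vertex.

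Finitely many points $p$ remain. At each of them, $\cO_{\cX,p}$ has the same henselization as one of the following rings at the origin: $\Ob[u]$, where $u=0$ is a point of $\Sbar$, or $\Ob[u,u']/(uu'-a)$, where $0\ne a\in\m$. So the valuations centered at $p$ correspond bijectively to the valuations $\eta$ on $\Kb[u]$ with $0<\eta(u)<\ell$, where $\ell=\infty$ or $\ell=v(a)$. Those corresponding to $w_{0,\ga}$, for $0<\ga<\ell$, form a segment.

Any other such $\eta$ satisfies $\eta(u-c)>v(c)$ for some $c\in\Kb^*$. Let $P$ be the point with $u(P)=c$. The stable model of $(\Xb,S'\cup\{P\})$ is obtained from $\cX$ by stabilization \cite[\S2]{Knu}. It is smooth at the specialization of $P$, with \'etale coordinate $u/c-1$. We declare its local ring at this point to be basic. Its valuations are those centered at $p$ with $\eta(u-c)>v(c)$, and its boundary corresponds to $w_{0,v(c)}$.

Two of these discs are equal or disjoint. They are permuted by $G$, because stable models are unique.
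\end{proof}

The \emph{skeleton} $\Sigma$ is the set of restrictions to $A$ of the valuations in $\overline\Sigma$. For $A=K[x]$ and $S'=\{0,1,\infty\}$, it consists of the depth zero valuations $w_{0,\ga}$ with $\ga\le0$.

\subsection{Orbits and branches}
By an \emph{orbit} we mean the $G$-orbit of a subdisc of a basic disc. It is finite, because a point has finitely many conjugates. A valuation on $A$ \emph{lies in} an orbit if one of its extensions lies in one of these discs.

Two orbits are nested or disjoint, and the orbits containing a given one form a chain. A \emph{branch} is a maximal chain of orbits. Any orbit containing a member of a branch belongs to that branch. A valuation outside $\Sigma$ is \emph{on} a branch if all orbits in which it lies belong to the branch.

\begin{lemma}\label{leaves}\mbox{}
\begin{enumerate}
\item Let $\eta$ be a leaf on $\Ab$, and $\eta(f)<\infty$. Then $f$ has no zeros in any sufficiently small disc containing $\eta$.
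\item Distinct leaves on $A$ lie in disjoint orbits.
\item There is at most one leaf on a branch, and the other valuations on it are determined by their radii.
\end{enumerate}
\end{lemma}

\begin{proof}
The leaf $\eta$ lies in a basic disc. For each zero $Q$ of $f$ in this disc there is a point $P$ with $\eta(T-T(P))>\eta(T-T(Q))=\delta$. Then $D(P,\delta)$ contains $\eta$ but not $Q$. This proves (1).

Let $\nu(f)<\nu'(f)$ for two leaves and some $f\in A$. By (1) and Lemma \ref{weier}, $v(f(Q))=\nu(f)$ at all points $Q$ of a small orbit around $\nu$. If $\nu'(f)<\infty$, the same holds for $\nu'$. Otherwise $\nu'$ comes from a zero $P$ of $f$. Then $T-T(P)$ divides $f$ in $\Kb R$, so $v(f(Q))>\nu(f)$ on $D(P,\delta)$ for large $\delta$. This proves (2), and the first claim in (3).

Take two valuations of radius $\ga$ on a branch, with extensions centered at points $P$ and $P'$. For each $\delta\in\Gamma_\Q$ with $0\le\delta<\ga$, the discs $D(P,\delta)$ and $D(P',\delta)$ are conjugate. Hence the conjugate $P''$ of $P'$ closest to $P$ satisfies $v(T(P)-T(P''))\ge\ga$. So the two valuations coincide on $A$.
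\end{proof}

\section{MacLane-Vaqui\'e chains on a curve}\label{secMain}

\subsection{Descent of Euclidean division}
A finite extension of henselian fields is \emph{tame} if it is defectless, with separable residue extension and ramification index prime to the residue characteristic. The trace is then surjective on valuation rings. A henselian field is tame if all its finite extensions are tame. The tame case of the next lemma is close to the descent theorems of \cite{Duc,DL}.

\begin{lemma}\label{descent}
Let $L/K$ be finite. Suppose that $L\subset K^h$, or that $K$ is henselian and $L/K$ is Galois and tame. Let $R$ be a geometric disc and $f,\phi\in B_R$. If $f=q\phi+a$ with $q,a\in FL\cap\Kb R$ and $\deg a<\deg\phi$, then there is such a division with $q,a\in B_R$.
\end{lemma}

\begin{proof}
We may assume $q,a\ne0$. Take a non-zero element of $A$ with a zero in $R$. Dividing a power of it by a constant, we get $z\in A$ with $\om(z)=0$ and $\deg z>0$. Let $C$ be the integral closure of $(\Ob\cap K)[z]$ in $\Fb$, and put $\n=C\cap\m_R$ and $C_L=C\cap FL$. The ring $R$ is normal and quasi-finite over $\Ob[z]$. By Zariski's main theorem, $R=C_\n$. The ideal $\n$ is maximal.

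Every $h\in R\cap FL$ has a denominator in $C_L\setminus\n$. Indeed, choose $b\in C\setminus\n$ with $bh\in C$. Suppose that exactly $j$ of the roots of the minimal polynomial of $b$ over $FL$ lie outside $\n$, counted with multiplicities. The $j$-th elementary symmetric function $b'$ of all the roots lies in $C_L\setminus\n$, and $b'h\in C$.

Call an $F$-embedding $\sigma\colon FL\to\Fb$ \emph{good} if it extends to an automorphism of $\Fb$ preserving $R$, and \emph{bad} otherwise. The primes of $C$ over a prime of $C_L$ are conjugate over $FL$. So $\sigma^{-1}(\n)\ne\n\cap C_L$ if $\sigma$ is bad.

If $L\subset K^h$, only the identity is good. In the Galois case, the good embeddings form a subgroup. In both cases there is $\lambda\in L$, with all conjugates in $\Ob$, such that $\sum_{\sigma\text{ good}}\sigma(\lambda)=1$.

For $h\in\{q,a\}$, choose $N\ge1$ and $c_h\in K$ with $\om(h^N/c_h)=0$. By the Chinese remainder theorem, there is $b\in C_L$ such that
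$$b\equiv1\bmod\n,\qquad \sigma(b)\in\n\ \text{ for bad }\sigma,\qquad b\,h^N/c_h\in C\ \text{ for }h\in\{q,a\}.$$
For every $\sigma$ we have $\sigma(bh)^N/c_h\in C\subset R$. Hence $\sigma(bh)\in\Kb R$ and $\om(\sigma(bh))\ge\om(h)$.

Put $\theta=\lambda b^{\deg a+2}$, and let $\Tr$ be the trace of $FL/F$. Then $\Tr(\theta)\in1+\m_R$, and $\Tr(\theta q),\Tr(\theta a)\in B_R$. We claim that
\begin{equation}\label{small}
\om^+\bigl(\sigma(\theta)(\sigma(a)-a)\bigr)>\om^+(a)\quad\text{for all }\sigma.
\end{equation}
If $\sigma$ is bad, then $\om^+(\sigma(b))\ge(0,1)$. So both $\sigma(\theta a)$ and $\sigma(\theta)a$ have value larger than $\om^+(a)$. If $\sigma$ is good, then $\om^+(\sigma(a)-a)\ge\om^+(a)$. Equality is impossible, since $\sigma(a)-a$ is a multiple of $\phi$ in $\Kb R$. As $\sigma(\theta)\in R$, this proves (\ref{small}).

Summing over $\sigma$, we see that $a'=\Tr(\theta a)/\Tr(\theta)$ has the same degree as $a$. Finally, $f=q'\phi+a'$ with $q'=\Tr(\theta q)/\Tr(\theta)$.
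\end{proof}

\begin{corollary}\label{tame}
A geometric disc which is Euclidean over $K^h$ is Euclidean over $K$. If $K^h$ is tame, all geometric discs are Euclidean over $K$.
\end{corollary}

\begin{proof}
Each division involves only a finite extension of the constants. So the first claim follows from Lemma \ref{descent}. If $K^h$ is tame, then $\Kb/K^h$ is Galois, and the divisions of Lemma \ref{weier} descend to $K^h$.
\end{proof}

\subsection{The genus bound}

\begin{proposition}\label{RR}
Suppose that $K$ is henselian. Let $R_1,\dots,R_s$ be discs whose orbits are pairwise disjoint, none of them Euclidean over $K$. Let $V_i\subset A$ be finite-dimensional $K$-subspaces whose non-zero elements are units in $B_i=B_{R_i}$. Then
$$\dim V_1+\dots+\dim V_s\le g+d-1.$$
In particular, taking $V_i=K$, we get $s\le g+d-1$.
\end{proposition}

\begin{proof}
Let $U_i$ be the image in $X$ of the set of points lying in $R_i$. Since $G=\Aut(\Kb/K)$, the preimage of $U_i$ in $\Xb$ is the set of points in the orbit of $R_i$. So $U_1,\dots,U_s,S$ are pairwise disjoint, and $B_i$ is the ring of functions without poles in $U_i$. For $0\ne f\in B_i$, put
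$$n_i(f)=\sum\nolimits_{P\in U_i}\ord_P(f)\deg P=\dim_K B_i/fB_i.$$
Pulling back divisors to $\Xb$ divides all degrees by the same constant, the generic multiplicity of $X\otimes_K\Kb$. Also, $f$ has $\deg f$ zeros in each conjugate of $R_i$. Hence $n_i$ is a constant positive multiple of the degree function of $B_i$.

Choose $f_i,\phi_i\in B_i$ for which (D2) fails, and put $N=\sum_i n_i(\phi_i)$. Since $\phi_i\nmid f_i$, the image $W_i$ of $V_if_i$ in $B_i/\phi_iB_i$ has dimension $\dim V_i$. Take a divisor $E$ supported on $S$ with $N-d\le\deg E<N$. Its Riemann-Roch space $\mathcal L(E)$ is contained in $A$, and
$$\dim\mathcal L(E)\ge N-(g+d-1).$$

Suppose that $\sum\dim V_i>g+d-1$. Requiring the class of $a\in\mathcal L(E)$ to lie in $W_i$ for all $i$ imposes at most $N-\sum\dim V_i$ linear conditions. So there is a non-zero solution $a$. It satisfies
$$\sum\nolimits_in_i(a)\le\deg E<N.$$
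Hence $n_i(a)<n_i(\phi_i)$ for some $i$. For this index, $a\equiv uf_i\pmod{\phi_i}$ with $u\in V_i$, and $u\ne0$ because $\phi_i\nmid a$. Then $a/u$ is congruent to $f_i$ modulo $\phi_i$ and has smaller degree than $\phi_i$. This contradicts the choice of $f_i$ and $\phi_i$.
\end{proof}

\subsection{The main theorem}
A \emph{Euclidean disc of $A$} is any Euclidean disc $(B,\om,\deg)$ with $A\subset B\subset F$ and $\om_{\mid K}=v$. A valuation on $A$ lies in it if it extends to a valuation on $B$ that does. A leaf is \emph{exceptional} if it lies in no Euclidean disc of $A$. By Theorem \ref{abstract}, this means that no MLV chain leads to it.

\begin{theorem}\label{main}
Let $(K,v)$ be any non-trivially valued field.
\begin{enumerate}
\item There are at most $g+d-1$ branches with the following property. Let $\Sigma^*$ be the union of $\Sigma$ and the valuations on these branches. Every valuation $\nu\notin\Sigma^*$ on $A$ lies in a Euclidean disc $B_R$ whose boundary belongs to $\Sigma^*$. In this disc, $\nu$ has an essentially unique MLV chain, and falls in exactly one of the cases {\rm(a), (b), (c)} of Theorem \ref{abstract}.
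\item The ramification indices and residue degrees of the exceptional valuations satisfy $\sum_\nu e(\nu/v)f(\nu/v)\le g+d-1$.
\item If $K^h$ is tame, for instance in residue characteristic zero, then we may take $\Sigma^*=\Sigma$, and there are no exceptional valuations.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to $K^h$ preserves regularity, the genus and the orbits, and replaces $d$ with a divisor of $d$. By Corollary \ref{tame} and Proposition \ref{RR}, at most $g+d-1$ non-Euclidean orbits can be pairwise incomparable. By Dilworth's theorem, the non-Euclidean orbits are covered by $s\le g+d-1$ chains. Extend these chains to branches $\fB_1,\dots,\fB_s$.

Take $\nu\notin\Sigma^*$ and an extension $\eta$ to $\Ab$. It lies in a basic disc $R$, with coordinate $T$.\smallskip

\noindent{\bf Claim.} For each $i$ there is a subdisc $D_i$ of $R$ containing $\eta$, whose orbit is not in $\fB_i$ and whose boundary restricts to an element of $\Sigma^*$.\smallskip

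Granting the Claim, take the smallest $D_i$, or $R$ itself if $s=0$. Its orbit belongs to none of the branches. So it is Euclidean over $K$, and (1) follows from Lemma \ref{weier} and Theorem \ref{abstract}.

To prove the Claim, note that $\eta$ lies in a disc $D(P,\delta_0)$ whose orbit is not in $\fB_i$. By maximality, some $U\in\fB_i$ is disjoint from this orbit. If $U$ does not meet $R$, take $D_i=R$.

Otherwise, fix a point of $U$, and let $P'$ run over its finitely many conjugates in $R$. Let $\delta$ be the largest of the values $v(T(P)-T(P'))$. Then $0<\delta\le\delta_0$, so $D_i=D(P,\delta)$ contains $\eta$. Its orbit contains $P$ and no $P'$. So it is not comparable with $U$, and it is not in $\fB_i$. The boundary of $D_i$ lies exactly in the discs $D(P,\delta')$ with $\delta'<\delta$. Each of these contains $P$ and some $P'$, so its orbit contains $U$ and belongs to $\fB_i$. Thus the boundary is on $\fB_i$, which proves the Claim.\smallskip

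For (2), take distinct exceptional valuations $\nu_1,\dots,\nu_t$, with extensions $\eta_i$ to $\Ab$. The algebra $\cG_{\nu_i}$ is a graded field of dimension $e(\nu_i/v)f(\nu_i/v)$ over the graded algebra $\cG_v$ of $K$. Choose finitely many $u_{ij}\in A$ whose initial terms in $\cG_{\nu_i}$ are linearly independent over $\cG_v$. By Lemma \ref{leaves}, the $\eta_i$ lie in discs $R_i$ with disjoint orbits, such that $u_{ij}$ has no zeros in $R_i$. By Corollary \ref{tame}, no $R_i$ is Euclidean over $K^h$.

The fields $K$ and $K^h$ have the same graded algebra. So, if $\om_i$ is the boundary of $R_i$, any non-trivial combination $u=\sum_jc_ju_{ij}$ with $c_j\in K^h$ satisfies
$$\eta_i(u)=\min\nolimits_j\eta_i(c_ju_{ij})=\min\nolimits_j\om_i(c_ju_{ij})\le\om_i(u).$$
By Lemma \ref{weier}, $u$ has degree zero in $R_i$. Proposition \ref{RR}, applied over $K^h$, shows that there are at most $g+d-1$ elements $u_{ij}$ in all. This proves (2). Item (3) follows from Corollary \ref{tame} and Proposition \ref{skeleton}.
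\end{proof}

Some set of starting valuations is unavoidable. By Proposition \ref{aug}\,(3), a residually transcendental augmentation has a rational residue field over its field of constants. So the valuation defined by the good reduction of an elliptic curve is never a node of a chain.

Kuhlmann proved that immediate function fields in one variable over a tame field are henselian rational \cite{KuhlHR}. Theorem \ref{main} gives a version for any \emph{algebraically maximal} field, that is, one with no proper immediate algebraic extension.

\begin{corollary}
Suppose that $K$ is algebraically maximal. For all but at most $g+d-1$ immediate extensions $\nu$ of $v$ to $F$, there is $\phi\in F$ with $F\subset K(\phi)^h$.
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{leaves}, we may assume that $\nu$ lies in a Euclidean disc $B_R$. Let $\phi\in B_R$ have least positive degree. Each non-zero element of the field $B_R/\phi B_R$ is the class of a unit $u$. Choose $c\in K$ with $\nu(u/c-1)>0$. Since $\om(u/c-1)\ge0$, this element has positive value under every valuation in the disc. So $[\om;\phi,\infty]$ makes $B_R/\phi B_R$ a finite immediate extension of $K$, which must be $K$.

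Hence the only zero of $\phi$ in $R$ is a simple zero at a rational point. Thus $F/K(\phi)$ is separable, and a constant multiple of $\phi$ is a coordinate of $R$. It follows that $F^h\subset K(\phi)^hK^{\rm sep}$. By Galois theory, $F^h=K(\phi)^hL$ with $L/K$ algebraic. As $L/K$ is immediate, $L=K$.
\end{proof}

\section{Curves with $g$ exceptional valuations}\label{secEx}
The construction below is modelled on Kuhlmann's use of additive polynomials in two variables to produce badly behaved immediate extensions \cite{KuhlPS}.

\begin{theorem}\label{sharp}
For every $g\ge1$ there are a valued field of rank one and a smooth curve of genus $g$ over it, with $S$ a single rational point, having exactly $g$ exceptional valuations. They all have trivial support and are immediate over $v$.
\end{theorem}

\begin{proof}
Let $k=\overline{\mathbb F}_2(t)$. Let $H=k((\pi^\Q))$ be the Hahn field, and extend its valuation $v$ to an algebraic closure $\overline H$. The subfield $K_0=k(\pi^q\mid q\in\Q)$ is countable, and $H/K_0$ is immediate. Choose distinct $\alpha_1,\dots,\alpha_g\in\overline{\mathbb F}_2$, and put
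$$h(x)=\prod\nolimits_i(x-\alpha_i),\qquad \delta_n=2-\frac1{n+1}\quad(n\ge0).$$

\noindent{\bf A generic point.}
List the non-zero polynomials in $2g$ variables over $K_0$ as $Q_0,Q_1,\dots$ Define
$$z^{(0)}=(\alpha_1,0,\dots,\alpha_g,0),\qquad z^{(n+1)}=z^{(n)}+\pi^{\delta_n}a_n,$$
where $a_n\in k^{2g}$ is not a zero of the reduction of $Q_n(z^{(n)}+\pi^{\delta_n}Z)$, normalized to have Gauss value zero. Let $\Delta_n$ be the set of $z\in\overline H^{2g}$ such that all coordinates of $z-z^{(n)}$ have value at least $\delta_n$. These sets are nested, and $Q_n$ has no zero on $\Delta_{n+1}$. The point
$$z^*=z^{(0)}+\sum\nolimits_n\pi^{\delta_n}a_n=(\xi_1,\zeta_1,\dots,\xi_g,\zeta_g)\in H^{2g}$$
lies in every $\Delta_n$. So its coordinates are algebraically independent over $K_0$.\smallskip

\noindent{\bf The curve.}
View $z\in\Delta_0$ as $g$ points in the plane. By interpolation, there is a unique polynomial $c_z$ of degree less than $g$ such that they lie on the curve
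\begin{equation}\label{curve}
y^2+\pi^2y=h(x)^2(x+t)+c_z(x^2).
\end{equation}
The coefficients of $c_z$ are rational functions of $z$ over $K_0$. Their denominator is a Vandermonde determinant, of value zero on $\Delta_0$. So they have value at least $2$.

Let $K\subset H$ be generated over $K_0$ by the coefficients $c_0,\dots,c_{g-1}$ of $c_{z^*}$. Let $A$ be the coordinate ring over $K$ of (\ref{curve}) for $z=z^*$. This is an Artin-Schreier curve with a single pole, of odd order $2g+1$. So it is smooth of genus $g$, with one rational point at infinity.

Each $\zeta_i$ is algebraic over $K(\xi_i)$. Hence $c_0,\dots,c_{g-1},\xi_1,\dots,\xi_g$ are algebraically independent over $K_0$. Therefore
$$\nu_i(f)=v(f(\xi_i,\zeta_i)),\qquad 1\le i\le g,$$
are immediate valuations on $A$ with trivial support. They are distinct, since $\nu_i(x-\alpha_i)>0$. By Theorem \ref{main}, it suffices to show that each $\nu_i$ is exceptional.

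Fix $i$. Let $(\xi^{(n)},\zeta^{(n)})$ be the $i$-th point of $z^{(n)}$, and put $x_n=x-\xi^{(n)}$, $y_n=y-\zeta^{(n)}$. The equation of the curve becomes
\begin{equation}\label{local}
y_n^2+\pi^2y_n=b_0+b_1x_n+b_2x_n^2+\cdots,
\end{equation}
with $b_j\in K$ and $v(b_j)\ge0$. Here $b_1=h(\xi^{(n)})^2$ has value at least $2$. The residue of $b_2$ is $\tau=h'(\alpha_i)^2(\alpha_i+t)$, which is not a square in $k$. Evaluating at $(\xi_i,\zeta_i)$ gives $v(b_0)\ge2\delta_n$.\smallskip

\noindent{\bf Claim.} If $0\ne f\in K[x]$ and $n$ is large, then $f$ has no root $\xi'$ with $v(\xi'-\xi^{(n)})\ge\delta_n$.\smallskip

We may assume that $f$ has coefficients in $K_0[c_0,\dots,c_{g-1}]$. Replacing $z^*$ with a variable point $z$ turns $f(\xi_i)$ into a non-zero rational function $\Psi(z)$ over $K_0$, defined on $\Delta_0$. It has no zero on $\Delta_n$ for large $n$. Given a root $\xi'$ as in the Claim, complete it to a point $(\xi',\zeta')$ of the curve. By (\ref{local}), $v(\zeta'-\zeta^{(n)})\ge\delta_n$. Replace the $i$-th point of $z^*$ with $(\xi',\zeta')$. We get $z'\in\Delta_n$ with $c_{z'}=c_{z^*}$. Then $\Psi(z')=f(\xi')=0$, a contradiction.\smallskip

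Now suppose that $\nu_i$ lies in a Euclidean disc of $A$. Its graded algebra is $\cG_v$. By Propositions \ref{aug} and \ref{limaug}, it does not fall in case (a) of Theorem \ref{abstract}. So it is a stable limit, and there is an augmented valuation $\rho<\nu_i$ with $\rho(x-\alpha_i)>0$. We have $\cG_\rho=\cG^0[Y]$, with $Y$ transcendental. The graded field $\cG^0$ contains $\cG_v$ and embeds into $\cG_{\nu_i}=\cG_v$. Hence
$$\cG_\rho=\cG_v[Y].$$

If $\rho(x_n)\ge\delta_n$ for all $n$, the Claim gives $\rho(f)=v(f(\xi^{(n)}))=\nu_i(f)$ for each $f\in K[x]$ and large $n$. Then $\rho$ is immediate on $K(x)$. Since $F/K(x)$ is finite, $\cG_\rho$ is algebraic over $\cG_v$, which is false.

Thus $0<\rho(x_n)<\delta_n$ for some $n$. The right side of (\ref{local}) then has initial term $\tau(\ini_\rho x_n)^2$, of value less than $4$. This forces $\rho(y_n)<2$, and
$$(\ini_\rho y_n)^2=\tau\,(\ini_\rho x_n)^2.$$
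Comparing leading coefficients in $\cG_v[Y]$ shows that $\tau$ is a square in $k$. This contradiction proves that $\nu_i$ is exceptional.
\end{proof}

A branch carries at most one leaf. So these curves also need all $g$ branches in Theorem \ref{main}\,(1).

\begin{thebibliography}{99}

\bibitem{VT} M. Alberich-Carrami\~nana, J. Gu\`ardia, E. Nart, J. Ro\'e, \emph{Valuative trees over valued fields}, J. Algebra {\bf614} (2023), 71--114.

\bibitem{DMS} J. Decaup, W. Mahboub, M. Spivakovsky, \emph{Abstract key polynomials and comparison theorems with the key polynomials of Mac Lane-Vaqui\'e}, Illinois J. Math. {\bf62} (2018), 253--270.

\bibitem{DM} P. Deligne, D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES {\bf36} (1969), 75--109.

\bibitem{Duc} A. Ducros, \emph{Toute forme mod\'er\'ement ramifi\'ee d'un polydisque ouvert est triviale}, Math. Z. {\bf273} (2013), 331--353.

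\bibitem{DL} A. Ducros, F. Loeser, \emph{Nash structure of curves over a valued field and tame henselian rationality}, preprint, arXiv:2608.00659.

\bibitem{FJ} C. Favre, M. Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem{GMP} B. Green, M. Matignon, F. Pop, \emph{On valued function fields I}, Manuscripta Math. {\bf65} (1989), 357--376.

\bibitem{HT} K. H\"ubner, M. Temkin, \emph{Adic curves: stable reduction, skeletons and metric structure}, arXiv:2406.07414.

\bibitem{Knu} F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II: The stacks $M_{g,n}$}, Math. Scand. {\bf52} (1983), 161--199.

\bibitem{KuhlPS} F.-V. Kuhlmann, \emph{Elementary properties of power series fields over finite fields}, J. Symbolic Logic {\bf66} (2001), 771--791.

\bibitem{KuhlHR} F.-V. Kuhlmann, \emph{Elimination of ramification II: Henselian rationality}, Israel J. Math. {\bf234} (2019), 927--958.

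\bibitem{ML} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. {\bf40} (1936), 363--395.

\bibitem{MLV} E. Nart, \emph{MacLane-Vaqui\'e chains of valuations on a polynomial ring}, Pacific J. Math. {\bf311} (2021), 165--195; arXiv:1911.01714.

\bibitem{NN} E. Nart, J. Novacoski, \emph{The defect formula}, Adv. Math. {\bf428} (2023); arXiv:2207.11119.

\bibitem{NNP} E. Nart, J. Novacoski, G. Peruginelli, \emph{A topological approach to key polynomials}, arXiv:2404.08357.

\bibitem{NS} J. Novacoski, M. Spivakovsky, \emph{Key polynomials and pseudo-convergent sequences}, J. Algebra {\bf495} (2018), 199--219.

\bibitem{Sch} T. Schmidt, \emph{Forms of an affinoid disc and ramification}, arXiv:1212.3508.

\bibitem{Spi} M. Spivakovsky, \emph{Valuations in function fields of surfaces}, Amer. J. Math. {\bf112} (1990), 107--156.

\bibitem{Tem} M. Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. {\bf19} (2010), 603--677.

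\bibitem{Vaq} M. Vaqui\'e, \emph{Extension d'une valuation}, Trans. Amer. Math. Soc. {\bf359} (2007), 3439--3481.

\end{thebibliography}
\end{document}
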